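# A short proof of the Gutev–Valov theorem on the Bula property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutev and Valov proved that an open continuous map onto a paracompact $C$-space, with infinite $C^*$-embedded fibres, admits two disjoint closed sets that both meet every fibre. We give a one-page proof from the definitions, with no function spaces, homotopies or selection theorems. The proof also shows that the $C^*$-embedding hypothesis is unnecessary.

## 1. Known results and what is new

All spaces are Hausdorff. A continuous surjection $f\colon X\to Y$ has the *Bula property* if there are disjoint closed sets $F_0,F_1\subset X$ with $f(F_0)=f(F_1)=Y$.

A space $Y$ is a *$C$-space* [1] if, for every sequence $\mathcal W_1,\mathcal W_2,\dots$ of open covers of $Y$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal W_n$ and $\bigcup_n\mathcal V_n$ covers $Y$.

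Bula [2] established the property for open maps with dense-in-themselves fibres from compact spaces onto finite-dimensional metrizable spaces. Gutev [5] extended this to countable-dimensional bases, and Levin and Rogers [8] treated maps of compacta onto $C$-spaces. Dranishnikov's example [3] shows that some restriction on the base is needed. The most general previous result I know is the following.

> **Theorem (Gutev–Valov [7, Theorem 1.1]).** Let $f$ be an open continuous surjection from a completely regular space $X$ onto a paracompact $C$-space $Y$. If all fibres of $f$ are infinite and $C^*$-embedded in $X$, then $f$ has the Bula property.

Their proof works in the function space $C(X,[0,1])$ and has three stages.

1. Michael's convex-valued selection theorem [9] and a lemma from [10] show that the functions nonconstant on a given fibre form an $m$-connected set for every $m$.
2. Uspenskij's selection theorem for $C$-spaces [11] then gives one function that is nonconstant on every fibre.
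3. An insertion theorem for semicontinuous functions turns this function into the two closed sets.

Gutev [6] later gave a streamlined proof of a generalization of Uspenskij's theorem, using extensions of maps over cones of simplicial complexes. That argument concerns only the second stage. I know of no earlier proof of the full theorem by a different route.

The proof below replaces all three stages by a direct construction of $F_0$ and $F_1$. It rests on the fact that an infinite fibre has a point outside any given finite set. It also proves a stronger statement. Recall that a space is *Urysohn* if any two distinct points have open neighbourhoods with disjoint closures.

**Theorem.** *Let $f$ be an open continuous surjection from a Urysohn space $X$ onto a paracompact $C$-space $Y$. If all fibres of $f$ are infinite, then $f$ has the Bula property.*

Every regular space is Urysohn, so this contains the Gutev–Valov theorem.

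The scheme of building locally finite covers one after another, while tracking intersections with one member from each cover, comes from Uspenskij [11]; see also [6, Lemma 4.2]. The new ingredient is the inclusion (2) below. Carrying it through the induction removes the need to construct or extend any maps.

We use paracompactness in the following standard form [4, Remark 5.1.7].

**(P)** *For every open cover $\{U_i\}_{i\in I}$ of a paracompact space there is a locally finite open cover $\{W_i\}_{i\in I}$ with $\overline{W_i}\subset U_i$ for all $i$.*

Covers are indexed families, and some of their members may be empty.

## 2. Proof of the theorem

### Step 1. A sequence of covers

We construct locally finite open covers $\{W_i\}_{i\in I_n}$ of $Y$, for $n=1,2,\dots$, with pairwise disjoint index sets $I_n$. For each index $i$ we also choose open sets $A_i,B_i\subset X$ with disjoint closures. We require that

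$$
W_i\subset f(A_i) \tag{1}
$$

and that, for all $(i_1,\dots,i_n)\in I_1\times\dots\times I_n$,

$$
\overline{W_{i_1}}\cap\dots\cap\overline{W_{i_n}}\ \subset\ f(B_{i_1}\cap\dots\cap B_{i_n}). \tag{2}
$$

Suppose the first $n\ge 0$ covers have been constructed. For $t=(i_1,\dots,i_n)\in I_1\times\dots\times I_n$ put

$$
K_t=\overline{W_{i_1}}\cap\dots\cap\overline{W_{i_n}},
\qquad
G_t=B_{i_1}\cap\dots\cap B_{i_n}.
$$

When $n=0$ there is just the empty tuple, with $K_t=Y$ and $G_t=X$. In every case the closed sets $K_t$ form a locally finite family, and $K_t\subset f(G_t)$.

Fix $y\in Y$. The set $T=\{t: y\in K_t\}$ is finite. For each $t\in T$ pick a point $b_t\in G_t\cap f^{-1}(y)$. Since the fibre $f^{-1}(y)$ is infinite, it contains a point $a$ different from all the $b_t$. Choose open sets $A_y\ni a$ and $B_y\supset\{b_t:t\in T\}$ with disjoint closures. (Separate $a$ from each $b_t$, intersect the neighbourhoods of $a$, and take the union of the others.) Put

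$$
U_y=\Big(f(A_y)\cap\bigcap_{t\in T}f(G_t\cap B_y)\Big)\setminus\bigcup_{t\notin T}K_t .
$$

This is an open neighbourhood of $y$, because $f$ is open and a locally finite union of closed sets is closed. By its definition,

$$
U_y\subset f(A_y)
\qquad\text{and}\qquad
K_t\cap U_y\subset f(G_t\cap B_y)\quad\text{for every } t,
$$

the set $K_t\cap U_y$ being empty when $t\notin T$.

By (P) there is a locally finite open cover $\{W_y\}_{y\in Y}$ with $\overline{W_y}\subset U_y$. Take it as the next cover, with a new copy of $Y$ as the index set $I_{n+1}$. The two inclusions just displayed give (1) and (2) at stage $n+1$.

### Step 2. The two closed sets

Let $I=\bigcup_n I_n$. Since $Y$ is a $C$-space, it has an open cover $\{V_i\}_{i\in I}$ such that $V_i\subset W_i$ and each family $\{V_i\}_{i\in I_n}$ is pairwise disjoint. (Assign each member of the $n$th disjoint refinement to one $W_i$, $i\in I_n$, that contains it, and let $V_i$ be the union of the members assigned to $i$.)

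Shrinking by (P), we may assume that $\{V_i\}_{i\in I}$ is locally finite. By (P) again, there are closed sets $E_i\subset V_i$ that cover $Y$. Define

$$
F_0=\bigcup_{i\in I}\big(f^{-1}(E_i)\cap\overline{A_i}\big),
\qquad
F_1=X\setminus\bigcup_{i\in I}\big(f^{-1}(V_i)\setminus\overline{B_i}\big).
$$

The set $F_0$ is a locally finite union of closed sets, and $F_1$ is the complement of an open set, so both are closed. They are disjoint, because the $i$th term of the first union lies in the $i$th term of the second. It remains to check that both meet each fibre $f^{-1}(y)$.

*The fibre meets $F_0$.* Choose $i$ with $y\in E_i$. By (1), $f^{-1}(y)$ contains a point of $A_i$, and this point lies in $F_0$.

*The fibre meets $F_1$.* There are finitely many indices $i$ with $y\in V_i$, and at most one in each $I_k$. Since each family $\{W_i\}_{i\in I_k}$ covers $Y$, we can complete these indices to a tuple $(i_1,\dots,i_n)\in I_1\times\dots\times I_n$ with $y\in W_{i_1}\cap\dots\cap W_{i_n}$. By (2), some $x\in f^{-1}(y)$ lies in $B_{i_1}\cap\dots\cap B_{i_n}$. Thus $x\in B_i$ whenever $f(x)\in V_i$, and so $x\in F_1$. ∎

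## 3. Two remarks

**A separating function.** For completely regular $X$, the proof in [7] also produces a continuous function separating the two closed sets. Our construction gives this too, again without $C^*$-embedding.

In Step 1, choose $A_y$ and $B_y$ together with a continuous $u_y\colon X\to[0,1]$ equal to $1$ on $A_y$ and $0$ on $B_y$. Complete regularity allows this. In Step 2, use Urysohn's lemma in the normal space $Y$ to choose continuous $\lambda_i\colon Y\to[0,1]$ equal to $1$ on $E_i$ and $0$ off $V_i$. Then

$$
g(x)=\max_{i\in I}\ \lambda_i(f(x))\,u_i(x)
$$

is continuous by local finiteness, equals $1$ on $F_0$, and equals $0$ on $F_1$. Hence $g$ takes both values on every fibre, which recovers [7, Theorem 2.1].

**The removed hypothesis is not automatic.** The height function from the Niemytzki plane onto $[0,\infty)$ is open and continuous, with infinite fibres and completely regular domain. Its fibre over $0$ is discrete of cardinality $\mathfrak c$, so it carries $2^{\mathfrak c}$ bounded continuous functions. The Niemytzki plane is separable and carries only $\mathfrak c$ of them. That fibre is therefore not $C^*$-embedded.

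## References

1. D. F. Addis and J. H. Gresham, *A class of infinite-dimensional spaces. I. Dimension theory and Alexandroff's problem*, Fund. Math. **101** (1978), 195–205.
2. W. Bula, *Open maps resemble projections*, Bull. Polish Acad. Sci. Math. **31** (1983), 175–181.
3. A. N. Dranishnikov, *A fibration that does not accept two disjoint many-valued sections*, Topology Appl. **35** (1990), 71–73.
4. R. Engelking, *General Topology*, revised edition, Heldermann, Berlin, 1989.
5. V. Gutev, *Open mappings looking like projections*, Set-Valued Anal. **1** (1993), 247–260.
6. V. Gutev, *Constructing selections stepwise over cones of simplicial complexes*, arXiv:1902.03267.
7. V. Gutev and V. Valov, *Open maps having the Bula property*, Fund. Math. **205** (2009), 91–104. Theorem numbers refer to arXiv:0801.1904.
8. M. Levin and J. T. Rogers, Jr., *A generalization of Kelley's theorem for $C$-spaces*, Proc. Amer. Math. Soc. **128** (2000), 1537–1541.
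9. E. Michael, *Continuous selections. I*, Ann. of Math. **63** (1956), 361–382.
10. E. Michael, *Continuous selections avoiding a set*, Topology Appl. **28** (1988), 195–213.
11. V. V. Uspenskij, *A selection theorem for $C$-spaces*, Topology Appl. **85** (1998), 351–374.
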